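\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4,amsmath,amssymb,amsthm,stmaryrd,url}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Mt}{\mathbb{M}}
\newcommand{\Ut}{\mathbb{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
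\newcommand{\var}{\mathsf{var}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\spn}{\mathsf{sp}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Key}{\mathsf{Key}}
\newcommand{\Inst}{\mathsf{Inst}}
\newcommand{\All}{\mathsf{All}}
\newcommand{\Rul}{\mathsf{Rule}}
\newcommand{\Cl}{\mathsf{Cl}}

\title{Three truth-values make combined logics universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the combination of two three-valued logics can be undecidable, and can even interpret every compact recursively enumerable propositional logic. The two components are copies of one fragment of \L ukasiewicz's three-valued logic, and differ only in the name of a binary connective. Three is the least possible number of truth-values: every combination of two logics given by two-valued matrices is decidable, in coNP.

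We also determine the expressive power of combining two finite non-deterministic matrices. The fragments of such combinations are exactly the compact recursively enumerable logics. As a consequence of these results, the infinite powers in Caleiro and Marcelino's semantics for combined logics have no effective finite-valued substitute.
\end{abstract}

\section{Introduction}

The combination, or fibring, of two logics $\cL_1$ and $\cL_2$ is the weakest logic $\cL_1\bullet\cL_2$ that extends both in their joint language~\cite{gabbay,CM}. A calculus for it is obtained by pooling the rules of the components. The hope behind the construction is that one can understand the combined logic, and reason in it, by means of its components. Finite-valued logics are the most favourable setting for this hope, since each component is then decided by truth-tables.

Caleiro and Marcelino~\cite{CM} gave a general semantics for combined logics, based on partial non-deterministic matrices (PNmatrices). For multiple-conclusion logics it is a strict product of the given semantics, which is finite when the factors are. For ordinary single-conclusion logics each factor must first be replaced by its $\omega$-power, and the semantics becomes uncountable. Some loss is inevitable, as finite-valuedness is not preserved~\cite{charfinval}. They observe, however, that finite powers sometimes suffice, and they ask when the combined logic is at least decidable. It is so when the components share no connectives~\cite{igpl} and, more generally, when they satisfy an extensibility condition with respect to a computable context function~\cite{CM,CMdec}. A related transfer theorem for equational theories covers fusions of modal logics~\cite{BGT}. As far as we know, the basic question has remained open: is the combination of two finite-valued logics decidable and, if not, how complicated can it be?\smallskip

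In this paper we show that it can be as complicated as any effectively presented logic, and we find the number of truth-values at which this begins. Take a matrix, give one of its connectives two different names, and combine the two resulting copies of its logic. We construct a \emph{three-valued} matrix, whose connectives are all definable in \L ukasiewicz's logic, for which this combination is undecidable and interprets every compact recursively enumerable logic (Theorem~\ref{main}). The phenomenon is not due to any conflict between the components, since the combination is conservative over both. In contrast, two \emph{two-valued} matrices always have a decidable combination, whichever connectives they share (Theorem~\ref{two}). With non-deterministic matrices no translation is needed: the fragments of combinations of two finite ones are precisely the compact recursively enumerable logics (Theorem~\ref{fragments}).

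The closest earlier negative results come from algebra. Birget, Margolis and Meakin~\cite{BMM} simulated Turing machines in amalgams of two monoids with easy word problems, and Sapir~\cite{sapir} found an amalgam of two finite semigroups with undecidable word problem. Hoffman~\cite{hoffman} studied amalgams of this kind as unions of unary equational theories. The idea of running a computation by alternating between two harmless components comes from that line of work, and Sapir's theorem makes undecidability plausible for sufficiently large matrices. There, however, the machine is stored in the elements of the components, which cannot be done with three truth-values. Decidability also fails to transfer to some fusions of first-order modal logics~\cite{KSW}, whose components are far from finite-valued.\smallskip

Our approach is to let the duplicated connective be addition modulo~$2$. Each component then sees the formulas as vectors, and the shared connectives as Boolean constraints on linear functionals. The two vector space structures live on the same set, but can be almost unrelated. We arrange that sums formed in one structure are linearly independent in the other. This yields a free pairing operation whose graph both components can describe. The rules to be simulated are stored in the shared connectives, which receive their instructions through a block of additional arguments. A counting argument shows that this block can be protected against unintended substitutions.\smallskip

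Section~\ref{sec:logics} fixes the terminology. Section~\ref{sec:three}, the core of the paper, simulates a finite calculus with three truth-values. Section~\ref{sec:univ} derives the two universality theorems, and Section~\ref{sec:two} settles the two-valued case. We close, in Section~\ref{sec:conc}, with some remaining questions.

\section{Combined logics and interpretations}\label{sec:logics}

We follow the notation of~\cite{CM}, recalling only what is needed.

\subsection{Syntax and consequence}

All signatures are finite. The set of formulas over a signature $\Sigma$ and the variables $P=\{p_0,p_1,\dots\}$ is $L_\Sigma(P)$. We write $\var$ and $\sub$ for sets of variables and of subformulas, and $A^\sigma$ for the result of applying a substitution $\sigma$ to $A$.

A \emph{logic} $\tuple{\Sigma,\vdash}$ is a substitution-invariant single-conclusion consequence relation on $L_\Sigma(P)$. A \emph{theory} is a set of formulas closed under $\vdash$, and a \emph{fragment} is the restriction of a logic to the formulas of a subsignature. A \emph{calculus} $R$ is a set of schematic rules with finitely many premises each, and $\vdash_R$ is the logic it generates. A logic is \emph{decidable} if the relation $\Gamma\vdash A$, for finite $\Gamma$, is decidable. We call it \emph{enumerable} if it is compact and this relation is recursively enumerable.

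The \emph{combination} $\tuple{\Sigma_1,\vdash_1}\bullet\tuple{\Sigma_2,\vdash_2}$ is the least logic over $\Sigma_1\cup\Sigma_2$ containing $\vdash_1$ and $\vdash_2$. The connectives in $\Sigma_1\cap\Sigma_2$ are \emph{shared}.

\subsection{Semantics}

An \emph{Nmatrix} $\Mt$ has a set of truth-values, some of them \emph{designated}, and a table for each connective whose entries are non-empty sets of values. It is a \emph{matrix} if all entries are singletons. A \emph{valuation} assigns values to formulas in accordance with the tables, and $\Gamma\vdash_\Mt A$ holds when every valuation designating all of $\Gamma$ designates $A$. The logic of a finite Nmatrix is compact and decidable~\cite{AL}. The combination of two such logics is generated by their finite inferences, and so is enumerable. \emph{PNmatrices} also allow empty entries, and consequence in finite PNmatrices is uniformly decidable~\cite{BLZ}.

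Let $\Mt_1,\Mt_2$ be Nmatrices over $\Sigma_1,\Sigma_2$. An \emph{$i$-valuation} is a function from $L_{\Sigma_1\cup\Sigma_2}(P)$ to the values of $\Mt_i$ that respects the tables of $\Mt_i$. It is unconstrained on variables and on formulas whose head is not in $\Sigma_i$. For a set $\cV$ of $i$-valuations, $\Th(\cV)$ is the set of formulas designated by all members of $\cV$. We will use the semantics of~\cite[Sections 2.4 and 3.2]{CM} in the following form.

\begin{lemma}\label{theories}
A set $T$ is a theory of $\tuple{\Sigma_1,\vdash_{\Mt_1}}\bullet\tuple{\Sigma_2,\vdash_{\Mt_2}}$ if and only if $T=\Th(\cV_1)=\Th(\cV_2)$ for some sets $\cV_1$ of $1$-valuations and $\cV_2$ of $2$-valuations.
\end{lemma}

Our main example will be a combination of a very restricted kind.

\begin{definition}
Let $\Mt$ be a matrix with a binary connective $+$, and let $\Mt_i$ be $\Mt$ with $+$ renamed $+_i$. The \emph{doubling} of $\Mt$ is the combination of the logics of $\Mt_1$ and $\Mt_2$.
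\end{definition}

Reading both $+_1$ and $+_2$ as $+$ makes $\Mt$ a sound semantics for its doubling. Hence the doubling is conservative over each component.

\subsection{Interpretations}

We compare logics over different signatures in the way one compares first-order theories, allowing parameters and a domain formula.

\begin{definition}
An \emph{interpretation} of $\tuple{\Sigma,\vdash}$ in $\tuple{\Sigma',\vdash'}$ consists of finitely many variables, called \emph{parameters}, a finite set $\Theta$ of $\Sigma'$-formulas in the parameters, and $\Sigma'$-formulas $\varepsilon(p)$, $\delta(p)$ and $\tau_c(p_1,\dots,p_n)$, for each $n$-place $c\in\Sigma$, in which parameters may also occur. Put $\tau(p)=p$ and $\tau(c(A_1,\dots,A_n))=\tau_c(\tau A_1,\dots,\tau A_n)$. We require, whenever no parameter occurs in $\Gamma\cup\{A\}$, that
$$\Gamma\vdash A\quad\text{if and only if}\quad
\Theta\cup\{\varepsilon(p):p\in\var(\Gamma\cup\{A\})\}\cup\delta(\tau\Gamma)\vdash'\delta(\tau A).$$
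\end{definition}

An interpretation gives a many-one reduction between the decision problems of the two logics. Throughout, $\Pi$ is the signature with one binary connective $\cdot$ and one constant $\star$.

\section{Three-valued combinations}\label{sec:three}

We show in this section that the logic of any finite calculus over $\Pi$ is interpretable in the doubling of a three-valued matrix.

Let $\F$ be the two-element field. A \emph{double space} is a set $W$ with two additions $+_1,+_2$, each making it a vector space over $\F$, with the same zero. We write $W_i^*$ for the space of $+_i$-linear functions $W\to\F$. Both $W_1^*$ and $W_2^*$ are subspaces of $\F^W$.

\subsection{Rigid keys}

Our shared connectives will have a block of arguments indexed by a finite double space $K$. Their values determine a function $K\to\F$, the \emph{mode}, which tells the connective what to check. Since arbitrary formulas can be substituted for these arguments, we need a rigid set of modes. We obtain it by the counting method familiar from the construction of rigid graphs.

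\begin{lemma}\label{key}
For every $m$ there are a finite double space $K$ and, for $i\in\{1,2\}$, disjoint sets $\cB_i,\cE_i,\cF_i\subseteq K_i^*\setminus\{0\}$, where $\cB_i$ is a basis of $K_i^*$, $|\cE_i|=m$ and $\cF_i\neq\emptyset$, with the following properties. Write $\cM_i=\cB_i\cup\cE_i\cup\cF_i$ and $\cM=\cM_1\cup\cM_2$.
\begin{itemize}
\item[(a)] $K_1^*\cap K_2^*=\{0\}$.
\item[(b)] The inclusion is the only linear map $\varphi:K_i^*\to\F^K$ with $\varphi(\cF_i)\subseteq\cM$.
\item[(c)] If $d\in\F^K$ and $\cF_i+d\subseteq\cM$, then $d=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $n$ be large and $(K,+_1)=\F^n$. Obtain $+_2$ by transporting $+_1$ along a random permutation that fixes $0$. The support of a non-zero functional is carried to a uniformly random subset of $K\setminus\{0\}$ of size $2^{n-1}$. Thus (a) fails with probability at most $4^n/\binom{2^n-1}{2^{n-1}}<1$, and we fix $+_2$ satisfying (a).

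Choose any bases $\cB_i$ and any $m$-element sets $\cE_i\subseteq K_i^*\setminus(\cB_i\cup\{0\})$. Let $\cR$ consist of $0$ and the members of these four sets, so that $|\cR|=2n+2m+1$. Put each element of $K_i^*\setminus\cR$ in $\cF_i$ independently with probability $\half$.

Let $E=K_1^*\oplus K_2^*$. Call $\varphi:K_i^*\to E$ \emph{bad} if it is a linear map other than the inclusion, or a translation $x\mapsto x+d$ with $d\neq0$. There are $2^{O(n^2)}$ bad maps. For each of them we bound the probability that $\varphi(\cF_i)\subseteq\cM$.

Suppose that $\varphi$ is linear and its kernel has at least $2^{n/2}$ elements. As $0\notin\cM$, the set $\cF_i$ has to miss the kernel, which has probability at most $2^{|\cR|-2^{n/2}}$.

Otherwise all fibres of $\varphi$ have fewer than $2^{n/2}$ elements. Since $\varphi$ fixes at most $2^{n-1}$ points, at least $2^{n-1}-|\cR|(1+2^{n/2})\geq2^{n-2}$ points $x$ satisfy $\varphi(x)\neq x$ and $x,\varphi(x)\notin\cR$. For each such $x$, the pair $\{x,\varphi(x)\}$ meets $\{x',\varphi(x')\}$ for at most $2^{n/2+2}$ points $x'$. We can therefore select at least $2^{n/2-4}$ disjoint pairs. For these pairs, the events ``$x\in\cF_i$ and $\varphi(x)\notin\cM$'' are independent, and each has probability at least $\frac14$. The probability that none occurs is at most $(3/4)^{2^{n/2-4}}$.

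The sum of these bounds over all bad maps tends to $0$. Hence, for some choice of $\cF_1,\cF_2$, no bad map sends $\cF_i$ into $\cM$. Then $\cF_i$ spans $K_i^*$, for otherwise a bad linear map would agree with the inclusion on $\cF_i$. So every $\varphi$ as in (b) has its image in $E$, and every $d$ as in (c) lies in $E$. Both claims follow.
\end{proof}

\subsection{Bridges}

We next describe the information that can pass between the two components.

\begin{definition}
A \emph{bridge system} consists of disjoint finite sets $\cT_1,\cT_2$ of \emph{tests}, and a finite set of \emph{bridges}. Each test $t$ comes with a relation $H_t\subseteq\F^l$, for some $l$. Each $n$-place bridge $c$ comes with two \emph{descriptions} $c^1,c^2$. The description $c^i$ is a finite set of conditions of the forms
$$t(y_1,\dots,y_l)\ \text{ with }t\in\cT_i,\qquad\text{and}\qquad y_1+y_2=y_3,$$
where the $y$'s are among $x_1,\dots,x_n$.

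A \emph{model} of the system is a double space $W$, with a set $\Lambda_t\subseteq W_i^*$ for each $t\in\cT_i$, in which the two descriptions of each bridge $c$ define the same relation $c^W\subseteq W^n$. Here $+$ is read in $c^i$ as $+_i$, and $t(w_1,\dots,w_l)$ means that $(\lambda(w_1),\dots,\lambda(w_l))\in H_t$ for all $\lambda\in\Lambda_t$.
\end{definition}

A \emph{term} is built from variables using $+_1$ and $+_2$. An \emph{atom} is an expression $c(s_1,\dots,s_n)$, where $c$ is a bridge and the \emph{arguments} $s_j$ are terms. Its \emph{$i$-conditions} result from $c^i$ by replacing each $x_j$ with $s_j$. An atom \emph{follows on side $i$} from a set $\Delta$ of atoms if:
\begin{itemize}
\item each of its $i$-conditions is an $i$-condition of a member of $\Delta$, or is an equation $s+s'=s''$ in which $s''$ is the term $s+_is'$; and
\item each of its arguments is an argument of a member of $\Delta$, or the $+_i$-sum of two such arguments.
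\end{itemize}

\begin{example}\label{horn}(A bridge that enforces a rule).\\
Given $1$-place bridges $c$ and $d$, let the bridge $b$ have descriptions $b^1=c^1$ and $b^2=c^2\cup d^2$. Then $b(s)$ follows from $c(s)$ on side~$1$, and $d(s)$ follows from $b(s)$ on side~$2$. Correspondingly, the two descriptions of $b$ agree exactly when $c^W\subseteq d^W$.\hfill$\triangle$
\end{example}

Every bridge system can be realized with three truth-values.

\begin{proposition}\label{encode}
For every bridge system there is a matrix $\Mt$ on $\{0,\half,1\}$, with $1$ as its only designated value and with all tables preserving $\{0,1\}$, which has the following properties. There are a finite tuple $\bar k$ of variables, which we exclude from terms, and a finite set $\Theta_K$ of formulas in $\bar k$. Each bridge $c$ is a connective of $\Mt$, and we identify the atom $c(\bar s)$ with the formula $c(\bar k,\bar s)$. In the doubling $\vdash$ of $\Mt$:
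\begin{itemize}
\item[(a)] if $c(\bar s)$ follows from $\Delta$ on either side, then $\Theta_K\cup\Delta\vdash c(\bar s)$;
\item[(b)] for every model $W$ and every assignment of elements of $W$ to the variables outside $\bar k$, there is a theory $T\supseteq\Theta_K$ that contains an atom $c(\bar s)$ exactly when the tuple of values of $\bar s$ lies in $c^W$.
\end{itemize}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{key} with $m\geq|\cT_1|,|\cT_2|$, and assign distinct modes $\pi_t\in\cE_i$ to the tests $t\in\cT_i$. The \emph{bit} $|x|\in\F$ of a truth-value is given by $|\half|=1$ and $|0|=|1|=0$. The table of $+$ is
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
+&0&\half&1\\\hline
0&0&\half&0\\
\half&\half&0&\half\\
1&0&\half&0
\end{array}$$
so that $|x+y|=|x|+|y|$. The remaining connectives take only the values $0$ and $1$. For a tuple $\bar z=(z_\alpha)_{\alpha\in K}$ of truth-values, let $\pi$ denote the function $\alpha\mapsto|z_\alpha|$.
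\begin{itemize}
\item $\Eq(x,y)=1$ if and only if $|x|=|y|$.
\item $\Key(\bar z)=1$ if and only if $\pi\in\cM$.
\item For a bridge $c$, we have $c(\bar z,x_1,\dots,x_n)=1$ if and only if $\pi\in\cM_i$ for some, necessarily unique, $i$, and the bits $|x_1|,\dots,|x_n|$ meet three requirements. They satisfy the equations of $c^i$. For each condition $t(\bar y)$ of $c^i$ with $\pi_t=\pi$, the tuple of bits of $\bar y$ lies in $H_t$. Finally, if $\pi\in\cB_i$ then they are all $0$.
\end{itemize}
All these tables preserve $\{0,1\}$. Let $\bar k=(k_\alpha)_{\alpha\in K}$ and
$$\Theta_K=\{\Key(\bar k)\}\cup\{\Eq(k_{\alpha+_i\beta},\,k_\alpha+_ik_\beta):\alpha,\beta\in K,\ i\in\{1,2\}\}.$$

(a) Suppose that $c(\bar s)$ follows from $\Delta$ on side $i$, and let $v$ be an $i$-valuation designating $\Theta_K\cup\Delta$. The function $\alpha\mapsto|v(k_\alpha)|$ lies in $\cM$ and is $+_i$-linear, so it lies in $\cM_i$ by Lemma~\ref{key}(a). Each requirement for $v$ to designate $c(\bar s)$ is then a requirement already met by a member of $\Delta$, or follows from those and from $|v(s+_is')|=|v(s)|+|v(s')|$. So the inference holds in the $i$-th component.\smallskip

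(b) Regard $K\times W$ as a double space, componentwise, and give every formula $A$ a denotation $\den A\in K\times W$. Put $\den{k_\alpha}=(\alpha,0)$, and $\den p=(0,w)$ if $w$ is assigned to $p$. Put $\den{A+_iB}=\den A+_i\den B$, and $\den A=(0,0)$ when the head of $A$ is shared.

Fix $i$, and consider the $+_i$-linear functionals $\mu(\alpha,w)=\pi(\alpha)+\lambda(w)$ of the following three kinds:
$$\pi\in\cB_i,\ \lambda=0;\qquad\quad
\pi=\pi_t,\ \lambda\in\Lambda_t\ \ (t\in\cT_i);\qquad\quad
\pi\in\cF_i,\ \lambda\in W_i^*.$$
For each of them define $v_\mu$ as follows. If $A$ is a variable or a sum of either kind, then $v_\mu(A)=\half$ when $\mu\den A=1$, and $v_\mu(A)=0$ otherwise. If $A$ has a shared head, compute $v_\mu(A)$ from the table. Then $|v_\mu(A)|=\mu\den A$ for every $A$, and $v_\mu$ is an $i$-valuation because $\mu$ is $+_i$-linear.

Let $T_i$ be the set of formulas designated by all the $v_\mu$. It contains no variables and no sums. We determine its other members.

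First, $\Eq(A,B)\in T_i$ if and only if $\den A=\den B$. Indeed, functionals of the first kind separate different $K$-components, and those of the third kind separate the remaining pairs of points.

Second, $\Key((A_\alpha)_\alpha)\in T_i$ if and only if $\den{A_\alpha}=(\alpha,0)$ for all $\alpha$. This condition is clearly sufficient. For necessity, write $\den{A_\alpha}=(\beta_\alpha,w_\alpha)$. Functionals of the third kind with $\lambda=0$ show that the linear map $\pi\mapsto(\pi(\beta_\alpha))_\alpha$ sends $\cF_i$ into $\cM$. By Lemma~\ref{key}(b) it is the inclusion, so $\beta_\alpha=\alpha$ for all $\alpha$. For arbitrary $\lambda\in W_i^*$ we now get $\cF_i+(\lambda(w_\alpha))_\alpha\subseteq\cM$. By Lemma~\ref{key}(c), $\lambda(w_\alpha)=0$. Hence $w_\alpha=0$.

Third, $c((A_\alpha)_\alpha,B_1,\dots,B_n)\in T_i$ if and only if $\den{A_\alpha}=(\alpha,0)$ for all $\alpha$, and $\den{B_j}=(0,w_j)$ for some $(w_1,\dots,w_n)\in c^W$. The condition on the $A_\alpha$ is necessary by the previous paragraph. Once it holds, the mode read by $v_\mu$ is the component $\pi$ of $\mu$. The functionals of the first kind then express that the $K$-components of the $\den{B_j}$ vanish. Given this, those of the second kind express the tests of $c^i$, and those of the third kind its equations. Equations true in $(W,+_i)$ are respected by all three kinds.

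None of these characterizations depends on $i$. Thus $T_1=T_2$ is a theory of the doubling, by Lemma~\ref{theories}, and it has the required properties.
\end{proof}

\subsection{A double space with pairing}

We will only use tests with the relations $\{1\}\subseteq\F$ and $H=\F^3\setminus\{(1,1,0)\}$. The first kind can define any affine subspace $S$ not containing $0$, since $S$ is the set of points on which every functional that is constantly $1$ on $S$ takes the value $1$. The second kind can define highly non-linear relations. Write $\spn$ for linear span, and call a triple $(S,S',S'')$ of sets of vectors \emph{separated} if $\spn(S\cup S')\cap\spn(S'')=\{0\}$.

\begin{lemma}\label{graphs}
Let $(S,S',S'')$ be a separated triple of disjoint sets of non-zero vectors in a vector space over $\F$. Let $G$ be the graph of an injective partial function from $S\times S'$ to $S''$ with linearly independent image. Then, for some set $\Lambda$ of functionals,
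$$G=\{(x,y,z)\in S\times S'\times S'':(\lambda(x),\lambda(y),\lambda(z))\in H\text{ for all }\lambda\in\Lambda\}.$$
\end{lemma}
\begin{proof}
Let $\Lambda$ consist of all functionals that map $G$ into $H$, and let $I$ be the image of the function. Given $(x,y,z)\in(S\times S'\times S'')\setminus G$, we need $\lambda\in\Lambda$ with $\lambda(x)=\lambda(y)=1$ and $\lambda(z)=0$. We may prescribe $\lambda$ independently on $\spn(S\cup S')$ and on $\spn(S'')$. Also, $x$ and $y$ are independent, being distinct and non-zero.

If $z\notin\spn(I)$, we can additionally require $\lambda$ to be $1$ on $I$, which ensures $\lambda\in\Lambda$.

Otherwise $z$ is the sum of a non-empty finite subset of $I$. Some member $z'$ of this subset has $(x',y',z')\in G$ with $(x',y')\neq(x,y)$. For a singleton this holds because $(x,y,z)\notin G$, and for a larger subset because $G$ is functional. By symmetry, suppose that $x'\neq x$. As $x'\neq y$ and $x'\neq0$, either $x'=x+y$ or $x'$ is independent of $x,y$. In both cases we can set $\lambda(x)=\lambda(y)=1$ and $\lambda(x')=0$. Let $\lambda$ be $1$ on $I\setminus\{z'\}$, and choose $\lambda(z')$ so that $\lambda(z)=0$. By injectivity, $(x',y',z')$ is the only triple of $G$ ending in $z'$. Hence $\lambda\in\Lambda$.
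\end{proof}

We now build a double space in which this lemma lets each addition describe sums formed with the other. It will have ten distinguished subsets $X_j,Y_j,Z_j,\{a_j\},\{b_j\}$, for $j\in\{0,1\}$, called \emph{sorts}. The six \emph{steps} are the tuples
$$(X_j,\{a_j\},Y_j,2),\qquad(X_j,\{b_j\},Z_j,2),\qquad(Y_j,Z_j,X_{1-j},1).$$
We use the abbreviations
\begin{gather*}
f_j(x,y)=(x+_2a_j)+_1(y+_2b_j),\\
\nu(x)=f_0(x,x),\qquad x\odot y=f_1(f_0(x,y),f_0(x,y)).
\end{gather*}

\begin{lemma}\label{space}
There is a double space $W$ with pairwise disjoint sorts, none containing $0$, such that:
\begin{itemize}
\item[(a)] each sort is an affine subspace for both additions;
\item[(b)] for each step $(S,S',S'',i)$, the addition $+_i$ maps $S\times S'$ injectively into $S''$ and, with respect to $+_{3-i}$, its image is independent and $(S,S',S'')$ is separated;
\item[(c)] $\nu$ maps $X_0$ injectively into $X_1$ and, with respect to both additions, its image is independent and $(X_0,\{a_0\},X_1)$ is separated;
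\item[(d)] $(X_0,\odot)$ is an absolutely free algebra on denumerably many generators.
\end{itemize}
\end{lemma}
\begin{proof}
We first build two separate vector spaces. The basis of $W^1$ consists, for $j\in\{0,1\}$, of vectors $a_j,b_j,u_j,u'_j$ and denumerable sets $U_j,U'_j,U''_j$. The basis of $W^2$ consists of its own copies of $a_j,b_j,u_j,U_j,U'_j$. In each space we define the infinite sorts $S$, together with subsets $S^\circ\subseteq S$.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ll}
W^1&Y_j=u_j+\spn(U_j)&Y_j^\circ=u_j+U_j\\
&Z_j=u'_j+\spn(U'_j)&Z_j^\circ=u'_j+U'_j\\
&X_{1-j}=Y_j+Z_j+\spn(U''_j)\quad&X_{1-j}^\circ=Y_j+Z_j\\\hline
W^2&X_j=u_j+\spn(U_j)&X_j^\circ=u_j+U_j\\
&Y_j=X_j+a_j+\spn(U'_j)&Y_j^\circ=X_j+a_j\\
&Z_j=X_j+b_j+\spn(U'_j)&Z_j^\circ=X_j+b_j
\end{array}$$
In both spaces the sorts are disjoint affine subspaces omitting $0$. Each $S^\circ$, each $S\setminus S^\circ$, and the complement of the union of the sorts are denumerable. So there is a bijection $W^1\to W^2$ respecting $0$, the sorts, and the sets $S^\circ$. Identifying the spaces along any such bijection gives a double space satisfying (a).

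For (b), the image of a step $(S,S',S'',i)$ is $(S'')^\circ$, and injectivity is clear in $W^i$. In $W^{3-i}$ this image is obtained by adding one basis vector to a set of other basis vectors, so it is independent. Moreover, in $W^{3-i}$ the sets $S\cup S'$ and $S''$ involve disjoint sets of basis vectors.

For (c), separation holds for the same reason, and $\nu$ is injective by (b). Its image lies in $X_1^\circ$, which is independent in $W^2$. In $W^1$ we have $\nu(x)=u_0+u'_0+y_x+z_x$, with $y_x\in U_0$, $z_x\in U'_0$ and $x\mapsto y_x$ injective. So the image is independent there too.

For (d), fix the bijection everywhere except on $X_0^\circ$. Given $x,y\in X_0$ as vectors of $W^2$, we can already compute $x\odot y$ as a vector $\psi(x,y)\in X_0^\circ$ of $W^1$. The map $\psi$ is injective. Its image lies in $Y_1^\circ+Z_1^\circ$, so it omits infinitely many elements of $X_0^\circ$. Enumerate the copy of $X_0$ in $W^2$ as $x_0,x_1,\dots$. For the pairs $(x_m,x_n)$ choose distinct elements $x_l\in X_0^\circ$ with $l>m,n$, leaving infinitely many elements of $X_0^\circ$ unused. Send $\psi(x_m,x_n)$ to the chosen element, and complete this to a bijection on $X_0^\circ$. Now $\odot$ is injective, and every product comes later in the enumeration than its factors. Thus $X_0$ is freely generated by its non-products, which include the infinite set $X_0\setminus X_0^\circ$.
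\end{proof}

\subsection{Simulating a calculus}

We can now put the pieces together.

\begin{theorem}\label{simulate}
For every finite calculus $R$ over $\Pi$, the logic $\tuple{\Pi,\vdash_R}$ is interpretable in the doubling of a matrix on $\{0,\half,1\}$ whose only designated value is $1$ and whose tables preserve $\{0,1\}$.
\end{theorem}
\begin{proof}
\emph{The bridge system.} To the names of the ten sorts add an eleventh, $\{e\}$. For each of these names $S$ and each $i$, take a test $t_S^i\in\cT_i$ with relation $\{1\}$. All further tests are new and have relation $H$. The \emph{basic} bridges are the following.
\begin{itemize}
\item For each of the eleven names $S$, a $1$-place bridge $S$ with $S^i=\{t_S^i(x)\}$.
\item For each step $o=(S,S',S'',i)$, a $3$-place bridge $o$ with
\begin{align*}
o^i&=\{t_S^i(x),\ t_{S'}^i(y),\ x+y=z\},\\
o^{3-i}&=\{t_S^{3-i}(x),\ t_{S'}^{3-i}(y),\ t_{S''}^{3-i}(z),\ t_o(x,y,z)\}.
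\end{align*}
\item A $3$-place bridge $Q$ with $Q^i=\{t^i_{X_0}(x),\ t^i_{\{a_0\}}(y),\ t^i_{X_1}(z),\ t_Q^i(x,y,z)\}$.
\end{itemize}
Besides $\bar k$, the parameters are five variables, which we name $a_0,a_1,b_0,b_1,e$. Other variables are called \emph{ordinary}, and we assume that $R$ uses only these. Reading $\odot$ and $\nu$ as terms, put
$$\tau(\star)=e,\quad\tau(A\cdot B)=\tau A\odot\tau B,\quad
\varepsilon(p)=X_0(p),\quad\delta(p)=Q(p,a_0,\nu(p)).$$
Let $\Theta_0$ consist of the atoms $\{a_j\}(a_j)$, $\{b_j\}(b_j)$, $\{e\}(e)$ and $X_0(e)$.

We assign sorts to some terms. The ordinary variables and $e$ have sort $X_0$, while $a_j,b_j$ have sorts $\{a_j\},\{b_j\}$. If $o=(S,S',S'',i)$ is a step and $s,s'$ have sorts $S,S'$, then $s+_is'$ has sort $S''$, and its \emph{defining atom} is $o(s,s',s+_is')$. In particular, $\tau A$ has sort $X_0$ and $\nu(\tau A)$ has sort $X_1$.

Let $r\in R$ have premises $A_1,\dots,A_m$ and conclusion $B$. Its \emph{head} is the atom $\delta(\tau B)$. Its \emph{body} consists of:
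\begin{itemize}
\item the atoms of $\Theta_0$, and $X_0(p)$ for each variable $p$ of $r$;
\item the defining atoms of all compound subterms of $\nu(\tau A_1),\dots,\nu(\tau A_m),\nu(\tau B)$;
\item the atoms $\delta(\tau A_1),\dots,\delta(\tau A_m)$.
\end{itemize}
List the distinct arguments of the body atoms as $s_1,\dots,s_n$. They include the arguments of the head. As in Example~\ref{horn}, add an $n$-place bridge $c_r$ such that $c_r^1$ collects the $1$-conditions of the body, and $c_r^2$ collects the $2$-conditions of the body and the head. In both, each argument $s_l$ is replaced, as a whole, by $x_l$.

Let $\vdash$ be the doubling given by Proposition~\ref{encode} for this system, and let $\Theta=\Theta_K\cup\Theta_0$. Take $\Pi$-formulas $\Gamma\cup\{A\}$ in ordinary variables, and put
$$\Delta=\Theta\cup\{X_0(p):p\in\var(\Gamma\cup\{A\})\}\cup\delta(\tau\Gamma).$$
We must show that $\Gamma\vdash_RA$ if and only if $\Delta\vdash\delta(\tau A)$.\smallskip

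\emph{Derivations.} For a step $o=(S,S',S'',i)$, the atom $o(s,s',s+_is')$ follows on side $i$ from $S(s)$ and $S'(s')$. From it, $S''(s+_is')$ follows on side $3-i$. By induction and Proposition~\ref{encode}(a), if $s$ has sort $S$ and its ordinary variables occur in $\Gamma\cup\{A\}$, then $\Delta$ entails $S(s)$, and also the defining atom of $s$ when $s$ is compound.

Suppose that $\Gamma\vdash_RA$. Take a derivation, and replace by $\star$ all variables that do not occur in $\Gamma\cup\{A\}$. We show by induction that $\Delta\vdash\delta(\tau C)$ for each line $C$. This is clear for $C\in\Gamma$. Suppose that $C$ is obtained by the rule $r$ under a substitution $\sigma$. Substitute $\tau(\sigma(p))$ for each variable $p$ of $r$ in the body, in the head, and in $c_r(s_1,\dots,s_n)$. The instantiated body is entailed by $\Delta$, by the previous paragraph and the induction hypothesis. The instantiated $c_r$-atom follows from it on side~$1$. The instantiated head, which is $\delta(\tau C)$, follows from that atom on side~$2$.\smallskip

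\emph{Countermodels.} Suppose that $\Gamma\not\vdash_RA$, and take $W$ from Lemma~\ref{space}. By part (d), we may identify $(X_0,\odot)$ with the algebra of $\Pi$-formulas in ordinary variables, under the operation $\cdot$. Let $e\in X_0$ be the generator identified with $\star$, and let $G\subseteq X_0$ be the set of those formulas that are $R$-consequences of $\Gamma$.

By Lemmas~\ref{graphs} and~\ref{space}(a)--(c), we can choose the sets $\Lambda_t$ so that both descriptions of each basic bridge define the intended relation. That is, $S^W=S$ for the eleven sets $S$, the relation $o^W$ is the graph of $+_i$ on $S\times S'$ for each step $o=(S,S',S'',i)$, and
$$Q^W=\{(x,a_0,\nu(x)):x\in G\}.$$
Consider a tuple in $W^n$ that satisfies the body of a rule $r$. It gives the parameters their intended values, and gives the variables of $r$ values in $X_0$, thereby determining a substitution $\sigma$. The defining atoms force its $l$-th entry to be the resulting value of $s_l$. The remaining body atoms say that $A_1^\sigma,\dots,A_m^\sigma\in G$. Hence $B^\sigma\in G$, and the tuple satisfies the head. So the two descriptions of $c_r$ agree, and we have a model.

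Assign to each ordinary variable, and to each of $a_j,b_j,e$, the element of $W$ with the same name. Then $\tau C$ has value $C$ for every $C\in X_0$. Proposition~\ref{encode}(b) yields a theory that contains $\Delta$ and omits $\delta(\tau A)$, as $\Gamma\subseteq G$ and $A\notin G$.
\end{proof}

\section{Universality}\label{sec:univ}

We now pass from finite calculi to arbitrary enumerable logics. Over $\Pi$ we use lists $[A_1,\dots,A_n]=A_1\cdot(\cdots(A_n\cdot\star)\cdots)$, with $[\,]=\star$, and numerals $\overline n=[\star,\dots,\star]$ of length $n$.

\subsection{Auxiliary connectives}

The next lemma is a propositional analogue of the theorem of Kleene~\cite{kleene} and Craig and Vaught~\cite{CV} on finite axiomatizability with additional predicates, and it uses their idea of internalizing the syntax. We rely on a theorem of Andr\'eka and N\'emeti~\cite{AN}: every partial computable function on the closed terms of a finite signature with a constant is defined by a finite Horn program without additional function symbols. Taking domains, every recursively enumerable set of closed terms is the extension of a predicate in the least model of such a program.

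\begin{lemma}\label{kleene}
Every enumerable logic is a fragment of a logic with a finite calculus.
\end{lemma}
\begin{proof}
Let $\tuple{\Sigma,\vdash}$ be enumerable. Add a fresh copy of $\Pi$, and list the connectives of $\Sigma\cup\Pi$ as $c_1,c_2,\dots$. Code formulas by closed $\Pi$-formulas:
$$\code{p_n}=\overline0\cdot\overline n,\qquad
\code{c_m(A_1,\dots,A_n)}=\overline m\cdot[\code{A_1},\dots,\code{A_n}].$$
Take a finite Horn program over $\Pi$ in which a predicate $\Rul$ defines the set of codes $\code{B\cdot[A_1,\dots,A_n]}$ such that $A_1,\dots,A_n\vdash B$. Add to each clause a premise $\Cl(x)$ for each of its variables $x$, where the new predicate $\Cl$ has the clauses $\Cl(\star)$ and $\Cl(x\cdot y)\leftarrow\Cl(x),\Cl(y)$. The program then applies only to closed $\Pi$-formulas, even in a larger language.

Regard predicates as connectives and clauses as rules. Add the following rules, the third one for each $c_m$:
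$$\frac{}{\Inst(\overline0\cdot\overline0,\,x\cdot s,\,x)}\qquad
\frac{\Inst(\overline0\cdot u,\,s,\,x)}{\Inst(\overline0\cdot(\star\cdot u),\,y\cdot s,\,x)}$$
$$\frac{\Inst(u_1,s,x_1)\quad\dots\quad\Inst(u_n,s,x_n)}{\Inst(\overline m\cdot[u_1,\dots,u_n],\,s,\,c_m(x_1,\dots,x_n))}.$$
Call a formula of the final language a \emph{fact} if it is derivable without premises by the rules given so far. For a formula $S$, let $\sigma_S(p_n)=B_n$ if $S$ has the form $B_0\cdot(\cdots(B_n\cdot S')\cdots)$, and let $\sigma_S(p_n)=p_n$ otherwise. By induction on $A$, if $\Inst(\code A,S,B)$ is a fact then $B=A^{\sigma_S}$. Likewise, $\Inst(\code A,[p_0,\dots,p_n],A)$ is a fact for all large $n$. Complete the calculus $R$ with
$$\frac{}{\All(\star)}\qquad\frac{x\quad\All(y)}{\All(x\cdot y)}\qquad
\frac{\Rul(u)\quad\Inst(u,s,x\cdot y)\quad\All(y)}{x}.$$
If $\vdash$ has no theorems, also add a fresh variable as a premise to every rule. This makes $\emptyset$ a theory and does not affect derivability from non-empty sets. In either case $R$ derives every finite inference of $\vdash$, so ${\vdash}\subseteq{\vdash_R}$ by compactness.

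Conversely, let $\Gamma\not\vdash A$, and let $T$ be the $\vdash$-theory generated by $\Gamma$. If $T=\emptyset$ then $\Gamma\not\vdash_RA$, by the last provision. Otherwise fix $A^+\in T$. Define recursively a map $h$ from the enlarged language to $L_\Sigma(P)$ that fixes the variables and commutes with the connectives of $\Sigma$. If the head of $B$ is a new connective, put $h(B)=A^+$ when $B$ is a fact, or when $B=\All([B_1,\dots,B_n])$ with all $h(B_j)\in T$. Put $h(B)=A$ in the remaining cases.

The set $h^{-1}(T)$ contains $\Gamma$, omits $A$, and is plainly closed under all rules but the last. Suppose that it contains the premises of an instance of the last rule. Then $x$ and $y$ are instantiated by $B^\sigma$ and $[A_1^\sigma,\dots,A_n^\sigma]$, for some $\sigma$ and some inference $A_1,\dots,A_n\vdash B$, and $A_j^{h\circ\sigma}=h(A_j^\sigma)\in T$ for all $j$. So $h(B^\sigma)=B^{h\circ\sigma}\in T$. Therefore $\Gamma\not\vdash_RA$.
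\end{proof}

\begin{lemma}\label{universal}
There is a finite calculus over $\Pi$ whose logic interprets every enumerable logic, with no parameters and with the premises $\Theta$ and $\varepsilon(p)$ omitted.
\end{lemma}
\begin{proof}
Given a signature $\Sigma=\{c_1,c_2,\dots\}$, translate its formulas into $\Pi$ by $\tau(p)=p$ and $\tau(c_m(A_1,\dots,A_n))=\overline m\cdot[\tau A_1,\dots,\tau A_n]$. For every calculus $R$ over $\Sigma$,
\begin{equation}\label{coding}
\Gamma\vdash_RA\quad\text{if and only if}\quad\tau\Gamma\vdash_{\tau R}\tau A.
\end{equation}
The forward direction is clear. For the converse, let $\rho(p)=p$, let $\rho(\overline m\cdot[B_1,\dots,B_n])=c_m(\rho B_1,\dots,\rho B_n)$ when $c_m$ is $n$-place, and let $\rho(B)=p_0$ for all other $\Pi$-formulas. Then $\rho((\tau A)^\sigma)=A^{\rho\circ\sigma}$, so $\rho$ turns $\tau R$-derivations into $R$-derivations.

Enumerate effectively all pairs $(\Sigma_n,R_n)$ of a signature and a recursively enumerable calculus over it, and let $\tau_n$ be the corresponding translation. Let $R'$ contain, for every $n$, the rules of $R_n$ with each premise and conclusion $C$ replaced by $\overline n\cdot\tau_nC$. An $R'$-derivation tree for a formula $\overline n\cdot B$ can only use rules of index $n$. By~\eqref{coding}, $\tau_n$ and $\delta(p)=\overline n\cdot p$ therefore interpret $\vdash_{R_n}$ in $\vdash_{R'}$.

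The logic $\vdash_{R'}$ is enumerable, so by Lemma~\ref{kleene} it is a fragment of a logic with a finite calculus. Translate that calculus into $\Pi$, using~\eqref{coding} once more.
\end{proof}

\subsection{The deterministic case}

Our main result is now at hand.

\begin{theorem}\label{main}
There is a three-valued matrix $\Ut$, all of whose connectives are definable in \L ukasiewicz's three-valued matrix, such that the doubling of $\Ut$ interprets every enumerable logic. In particular, this combination of two three-valued logics is undecidable, and its decision problem is $\Sigma^0_1$-complete.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{simulate} to the calculus of Lemma~\ref{universal}, and compose the interpretations. The doubling is enumerable. It interprets the logic whose axioms are the numerals $\overline n$ for $n$ in the halting set, so it is $\Sigma^0_1$-complete.

Finally, it is well known that every table $f$ preserving $\{0,1\}$ is definable in \L ukasiewicz's matrix. Indeed, the minimum, the maximum, and the $\{0,1\}$-valued characteristic function of each tuple $\bar a$ are definable. Take the maximum of these characteristic functions over the tuples with $f(\bar a)\neq0$, after cutting down each one with $f(\bar a)=\half$ by a variable $x_j$ such that $a_j=\half$.
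\end{proof}

By~\cite[Section 3]{CM}, the multiple-conclusion combination of $\Ut_1$ and $\Ut_2$ is characterized by their strict product $\Ut_1\ast\Ut_2$, which has five values, whereas the doubling is characterized by $\Ut_1^\omega\ast\Ut_2^\omega$. The infinite exponent cannot be removed, even if it is allowed to depend on the inference.

\begin{corollary}\label{powers}
The doubling of $\Ut$ is not characterized by any recursively enumerable family of finite PNmatrices. Some inference with finitely many premises holds in $\Ut_1^n\ast\Ut_2^n$ for every finite $n\geq1$, but fails in $\Ut_1^\omega\ast\Ut_2^\omega$.
\end{corollary}
\begin{proof}
If such a family determined the finite inferences of the doubling, its invalid inferences would be recursively enumerable, and it would be decidable. Since $\Ut_i^n$ has the same logic as $\Ut_i$, each $\Ut_1^n\ast\Ut_2^n$ is sound for the doubling. Hence some invalid finite inference holds in all of them.
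\end{proof}

Similarly, there is no computable context function for which the logics of $\Ut_1$ and $\Ut_2$ are extensible in the sense of~\cite[Section 5.3]{CM}.

\subsection{The non-deterministic case}

Some translation is unavoidable with finite matrices. For instance, each $1$-place connective $c$ of a combination belongs to one of the matrices, so that $c^m(p)$ and $c^n(p)$ are interderivable for some $m\neq n$. With Nmatrices we obtain an exact characterization.

\begin{theorem}\label{fragments}
A logic is a fragment of the combination of two logics characterized by finite Nmatrices if and only if it is enumerable. One of the Nmatrices can always be taken to be two-valued.
\end{theorem}
\begin{proof}
Fragments of such combinations are enumerable. For the converse, by Lemma~\ref{kleene}, it suffices to treat $\tuple{\Sigma,\vdash_R}$ with $R$ finite. For each $r\in R$, with premises $A_1,\dots,A_m$ and conclusion $B$, add an $(m+1)$-place connective $\sharp_r$, and call $E_r=\sharp_r(A_1,\dots,A_m,B)$ an \emph{axiom}.

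Let $\Mt_2$ have values $0,1$, with $1$ designated, $\sharp_r(1,\dots,1,0)=\{0\}$, and all other entries $\{0,1\}$. Its valuations are the characteristic functions of the sets closed under the detachment rules
$$\frac{p_1\quad\dots\quad p_m\quad\sharp_r(p_1,\dots,p_m,q)}{q}.$$

We next build a finite Nmatrix $\Mt_1$ whose theories are the sets containing all instances of the axioms. Let $d\geq1$ exceed the depth of every occurrence of a subformula in an axiom, counting the root as depth $0$. For each formula $C$ that is not an instance of an axiom, consider the partial algebra of formulas that occur in $C$ at depth at most $d$. Distinguish its \emph{root} $C$, and its \emph{frontier}, consisting of the members with no occurrence at depth less than $d$. These structures have bounded size, so they fall into finitely many isomorphism types. Take disjoint copies of one representative of each type.

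The values of $\Mt_1$ are the elements of these copies, together with a value $\infty$. The roots are the undesignated values. The entry $c(\bar x)$ consists of $\infty$, all frontier elements, and any result of applying $c$ to $\bar x$ within one of the partial algebras.

Suppose that a valuation $v$ sends $E_r$ to a root $C$. Descending through $E_r$, the value of each non-variable subformula occurs in $C$ at depth less than $d$, so it must arise from a partial operation. Hence $C$ is the instance of $E_r$ under $p\mapsto v(p)$, which is impossible. Thus the axioms are valid. On the other hand, let $C$ be any formula that is not an instance of an axiom. Sending the members of its partial algebra to their copies, and all other formulas to $\infty$, defines a valuation that designates every formula except $C$. So $\Mt_1$ has the stated theories.

If every rule of $R$ has a premise, we modify $\Mt_1$ by adding an undesignated value $\bot$. Set to $\{\infty\}$ each entry with $\bot$ among its arguments, and then add $\bot$ to every entry $c(\bot,\dots,\bot)$, including those of $0$-place connectives. All the old valuations remain, and the constant valuation $\bot$ makes $\emptyset$ a theory. An axiom $E_r$ still cannot be sent to a root, and if it is sent to $\bot$ then so is $A_1$. Thus $A_1\vdash_{\Mt_1}E_r$.

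In both cases, detachment shows that the combination validates $R$. Now let $\Gamma\not\vdash_RA$, and let $T$ be the $R$-theory generated by $\Gamma$ in $L_\Sigma(P)$. If $T=\emptyset$, then every rule has a premise and $\emptyset$ is a theory of both components. Otherwise fix $A^+\in T$. Let $h$ fix the variables and commute with the connectives of $\Sigma$. Let it send $\sharp_r(C_1,\dots,C_m,D)$ to $A$ if all $h(C_j)\in T$ and $h(D)\notin T$, and to $A^+$ otherwise. Then $h^{-1}(T)$ is closed under detachment. It contains all instances of the axioms, because $T$ is closed under $R$. It is therefore a theory of the combination that contains $\Gamma$ and omits $A$.
\end{proof}

\section{Two-valued combinations}\label{sec:two}

It remains to see that the number of truth-values in Theorem~\ref{main} is optimal. Combinations of two-valued matrices need not be finite-valued~\cite{charfinval,softcomp}, so this requires an argument. As in the study of disjoint fragments of classical logic in~\cite{softcomp}, we use Post's classification~\cite{post}. It shows that a Boolean clone containing the constant $1$ either contains disjunction or is one of the following:
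\begin{itemize}
\item[(1)] a clone consisting of conjunctions of variables and of constants;
\item[(2)] the clone of all functions depending on at most one variable;
\item[(3)] the clone of all affine functions;
\item[(4)] the clone of all affine functions that preserve $1$.
\end{itemize}

\begin{theorem}\label{two}
The combination of any two logics characterized by two-valued matrices is decidable, and its decision problem is in coNP.
\end{theorem}
\begin{proof}
Let $\vdash$ be the combination. Call a theory \emph{proper} if it is neither empty nor the set of all formulas. If there is no proper theory, the decision problem is trivial. We assume that there is one, so that each matrix may be taken to have values $0,1$ with only $1$ designated. We may also restrict attention to non-empty sets of premises, since either $\vdash$ has no theorems or a fixed theorem can be added to the premises.\smallskip

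\emph{The shared tables agree.} Let $T=\Th(\cV_1)=\Th(\cV_2)$ be proper, with $E\in T$ and $B\notin T$. Both $\cV_i$ are non-empty. Suppose, by symmetry, that a shared connective $c$ has value $1$ at a tuple $\bar a$ in the first matrix, and value $0$ in the second. Form $g(x)$ by applying $c$ to $E$ in the places where $a_j=1$, and to $x$ elsewhere. Under $\cV_i$ it acts as a unary function $g_i$, with $g_1(0)=1$ and $g_2(0)=0$. As $g(E)\in T$ is equivalent to $g_i(1)=1$ for each $i$, we have $g_1(1)=g_2(1)$. If this value is $1$, then $g(B)\in\Th(\cV_1)\setminus\Th(\cV_2)$. If it is $0$, the same holds for $g(g(E))$. Both are impossible.

Let $\cC$ be the clone generated by the shared tables and the constant $1$. Fix a finite $\Gamma\neq\emptyset$ and a formula $A$. Using a member of $\Gamma$ in place of $1$, every function of $\cC$ is expressed by a formula, simultaneously for all $1$-valuations and $2$-valuations that designate $\Gamma$.\smallskip

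\emph{The clone contains disjunction.} Suppose that a theory $T\supseteq\Gamma$ omits $A$, and let $\cV_i$ be the set of all $i$-valuations designating $T$. By Zorn's lemma, take a maximal set $I\ni A$ such that no disjunction of finitely many members of $I$ lies in $T$. Each finite subset of $I$ is falsified by some member of $\cV_i$. Since $\cV_i$ is compact in the product topology, some $v_i\in\cV_i$ falsifies all of $I$. Maximality gives $v_i^{-1}(0)=I$, so $v_1=v_2$. Thus $\Gamma\not\vdash A$ if and only if a single Boolean valuation, respecting the tables of both matrices, designates $\Gamma$ and not $A$. This condition is in NP.\smallskip

\emph{The clone is of type \textup{(1)--(4)}.} Let $X$ be a finite non-empty set of formulas closed under subformulas. A \emph{matching pair} on $X$ consists of non-empty sets $V_1,V_2\subseteq\{0,1\}^X$ such that the members of $V_i$ respect the tables of the $i$-th matrix, and $V_1,V_2$ satisfy the same equations $g=1$ with $g\in\cC$. According to the type of $\cC$, the last condition says that the two sets have:
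\begin{itemize}
\item[(1)] the same coordinates constantly $1$;
\item[(2)] the same coordinates constantly $1$, and the same coordinates constantly $0$;
\item[(3)] the same affine hull;
\item[(4)] the same affine hull after the all-ones vector is added to both.
\end{itemize}

Let $B\notin X$ have its immediate subformulas in $X$. We claim that there is a matching pair $V'_1,V'_2$ on $X\cup\{B\}$ whose restrictions to $X$ are exactly $V_1,V_2$. If the head of $B$ is shared, extend both sets by its table. The new coordinate is the same $\cC$-function of the old ones on both sides, so the sets still match.

Otherwise we may assume, by symmetry, that the second matrix does not constrain the value of $B$. Obtain $V'_1$ from the table of the head of $B$, or by giving $B$ the value $1$ if it is a variable. In types (1) and (2), if the new coordinate is constant on $V'_1$, give it the same constant value on $V_2$. If it is not, extend each member of $V_2$ in both ways.

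In types (3) and (4), suppose first that $V'_1$ satisfies an equation $g=1$, with $g\in\cC$ depending on the new coordinate. Extend each member of $V_2$ by the unique value that satisfies it. In the presence of $g=1$, any other such equation $g'=1$ is equivalent to $(g\leftrightarrow g')=1$. This function is in $\cC$ and depends only on the old coordinates, so the sets match. If $V'_1$ satisfies no such equation, extend each member of $V_2$ in both ways, and then neither does $V'_2$. This proves the claim.

Now take $X=\sub(\Gamma\cup\{A\})$. We have $\Gamma\not\vdash A$ if and only if there is a matching pair on $X$ all of whose members designate $\Gamma$, and some member of which does not designate $A$. Indeed, a theory containing $\Gamma$ and omitting $A$ gives such a pair, by restricting the sets of Lemma~\ref{theories}. Conversely, apply the claim along an enumeration of the remaining formulas in which subformulas come first. Let $\cV_i$ consist of the functions whose restriction to each stage lies in the $i$-th set of that stage. These are $i$-valuations, and they restrict onto every stage. As projections belong to $\cC$, we get $\Th(\cV_1)=\Th(\cV_2)$, a theory containing $\Gamma$ and omitting $A$.

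All the conditions on the pair survive replacing $V_i$ by a subset with the same affine hull. So we may assume that $|V_i|\leq|X|+1$. Such a pair can be guessed and then checked in polynomial time, by linear algebra.
\end{proof}

\section{Conclusion}\label{sec:conc}

Finite-valuedness of the components puts no bound on a combined logic beyond recursive enumerability. Every enumerable logic is a fragment of a combination of finite Nmatrices, and is interpretable in one fixed combination of two copies of a three-valued logic. For matrices, three truth-values are both necessary and sufficient for undecidability. The infinite semantics of~\cite{CM} therefore reflects a real feature of single-conclusion combination, and any decidability transfer theorem that covers three-valued logics has to restrict what the components share.

Some questions remain. Our interpretation uses premises, so it does not settle whether the set of theorems of a combination of three-valued matrices can be undecidable. Theorems~\ref{main} and~\ref{two} also leave out the combination of a two-valued with a three-valued matrix, and that of two two-valued Nmatrices. Finally, the shared connectives of $\Ut$ have large arity. They can be found effectively, by searching for the finite objects of Lemma~\ref{key}, but it would be interesting to know whether familiar binary connectives already suffice.

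\end{document}
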